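\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{leftmargin=*,itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Comp}{\operatorname{Comp}}
\newcommand{\1}{\mathbf 1}
\newcommand{\T}{\mathsf T}

\title{A Short Proof of the Bounded-Defect Classification\\
for Linear Hypergraphs with Cograph Line Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite linear \(s\)-uniform hypergraph \(H\) with incidence matrix
\(N(H)\), put
\[
 R_s(H)=(s+1)\rank_{\R}N(H)-s|E(H)|.
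\]
Ramani proved that \(R_s(H)\ge0\) when the line graph is a cograph, with
equality exactly for disjoint unions of affine planes of order \(s\).
Under a net-completion hypothesis, the same work classifies the connected
systems with \(R_s=d\le s-1\): each has \(d\) independent rows, or consists
of \(s+1-h\) parallel classes and \(d-h\) further lines of a unique affine
plane.

This note proves both theorems without induction or a recursive rank
formula.  Once the edges that occur in no linear dependency are discarded,
one comparison of Perron vectors determines the rank and produces a net.
One forbidden path then confines the system to the points of that net.

The argument also shows, with no completion hypothesis, that a connected
row-dependent system with \(R_s=d\le s-1\) consists of a net and at most
\(3d\) transversals.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let \(H\) be a linear \(s\)-uniform hypergraph with edge--vertex incidence
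matrix \(N\), and let \(A\) be the adjacency matrix of the graph that joins
disjoint edges of \(H\).  Comparing entries gives
\begin{equation}\label{eq:gram}
 NN^{\T}=(s-1)I+J-A,
\end{equation}
where \(J\) is the all-ones matrix.  Linear dependencies among the rows of
\(N\) are therefore governed by the eigenvalue \(s-1\) of \(A\).

When the line graph of \(H\) is a cograph, Ramani
\cite{RamaniPaths,RamaniDefect} showed that the \emph{defect}
\[
 R_s(H)=(s+1)\rank_{\R}N-s|E(H)|
\]
is nonnegative and vanishes exactly on disjoint unions of affine planes.
This strengthens the bound \(|E(H)|\le\frac{s+1}{s}|V(H)|\) for linear
hypergraphs with no four-edge linear path, which Adak and Verma
conjectured and which is also proved in \cite{AdakVerma}.  The main theorem
of \cite{RamaniDefect} goes further and describes every connected system
of defect \(d\le s-1\), provided that nets of deficiency at most \(d\) can
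be completed and \(s>(d-1)^2\).  These two results, Theorems~2.7 and~5.2
of \cite{RamaniDefect}, are proved in full below as
Theorems~\ref{thm:rank} and~\ref{thm:classification}.

The earlier proof decomposes the row space orthogonally at each join of
the cograph, derives a rank formula, and studies the ``balanced'' parts of
the join through projected incidence vectors.  It then uses induction on
the number of edges for the inequality and its equality case, and a
further induction on \(d\) for the classification.  Two observations make
these steps unnecessary.  First, an edge that occurs in no dependency
contributes exactly one to the defect, so all such edges can be discarded
at the outset.  In each component of what remains, every part of the join
has largest eigenvalue \(s-1\), and the nullity is one less than the number
of parts.  Second, an edge that meets a net without lying inside its point
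set creates an induced four-vertex path.  A net found anywhere in a
connected system therefore spans it.

Several ingredients are borrowed.  The use of Perron--Frobenius theory on
the parts of a join, and the count that singles out the parts of size
\(s\) as parallel classes, come from \cite{RamaniPaths,RamaniDefect}.  The
comparison of two Perron vectors in Lemma~\ref{lem:core} is a device from
the theory of equiangular lines; see Jiang, Tidor, Yao, Zhang, and Zhao
\cite[Section~3]{JTYZZ}.  Lemma~\ref{lem:bruck} is due to Bruck
\cite{Bruck}, and its short proof is included.  Apart from the basic
properties of affine planes, the two theorems rely only on the classical
facts (F1) and (F2) stated in the next section.

\section{Cographs and row dependencies}\label{sec:core}

Fix \(s\ge2\).  A hypergraph is \emph{linear} if distinct edges share at
most one vertex.  Its \emph{line graph} joins intersecting edges, and its
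\emph{disjointness graph} is the complement of the line graph.  A
\emph{cograph} is a graph without an induced four-vertex path.  In this
note a \emph{system} is a finite linear \(s\)-uniform hypergraph whose line
graph is a cograph.  Isolated vertices are ignored, and a system is
identified with its set of edges.  Every subset of a system is a system.
The components of a system are those of its line graph; they are
vertex-disjoint.

\begin{enumerate}[label=(F\arabic*)]
\item A connected cograph with at least two vertices has a disconnected
      complement \cite{Seinsche}.
\item The largest adjacency eigenvalue \(\lambda\) of a connected graph on
      \(m\) vertices is simple and has a positive eigenvector.  Moreover
      \(\lambda\le m-1\), with equality only for the complete graph
      \cite[Sections~2.2 and~3.1]{BrouwerHaemers}.
\end{enumerate}

A \emph{dependency} of a system \(H\) is a vector \(x\in\R^{H}\) with
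\(N^{\T}x=0\).  Let \(\nu(H)\) be the dimension of the space of
dependencies, and call \(H\) \emph{row dependent} if \(\nu(H)>0\).  Since
\(\rank N=|H|-\nu(H)\),
\begin{equation}\label{eq:defect}
 R_s(H)=|H|-(s+1)\nu(H).
\end{equation}

\begin{lemma}[Dependencies as eigenvectors]\label{lem:eigen}
If \(\1^{\T}x=0\), then \(x^{\T}Ax\le(s-1)\|x\|^2\).  A vector \(x\) is a
dependency if and only if
\[
 \1^{\T}x=0\qquad\text{and}\qquad Ax=(s-1)x.
\]
\end{lemma}

\begin{proof}
The coordinates of \(N^{\T}x\) sum to \(s\,\1^{\T}x\), so every dependency
satisfies \(\1^{\T}x=0\).  Whenever \(\1^{\T}x=0\), identity
\eqref{eq:gram} gives \(NN^{\T}x=(s-1)x-Ax\).  Both claims follow, because
\(NN^{\T}\) is positive semidefinite and has the same kernel as \(N^{\T}\).
\end{proof}

The \emph{core} of \(H\) is the set of edges on which some dependency is
nonzero.  Let \(C_1,\ldots,C_r\) be the components of the core, and let
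\(t\) be the number of edges outside it.  Dependencies vanish outside the
core, and the \(C_j\) are vertex-disjoint.  Hence the dependency space of
\(H\) is the direct sum of the dependency spaces of the \(C_j\).  It
follows that each \(C_j\) is its own core and, by \eqref{eq:defect}, that
\begin{equation}\label{eq:core}
 R_s(H)=t+\sum_{j=1}^r R_s(C_j).
\end{equation}

\begin{lemma}[Core components]\label{lem:core}
Let \(C\) be a component of the core of a system, and let
\(Q_1,\ldots,Q_p\) be the components of the disjointness graph of \(C\).
Then every \(Q_i\) has largest eigenvalue \(s-1\), and
\[
 \boxed{\nu(C)=p-1.}
\]
\end{lemma}

\begin{proof}
A single edge is not row dependent, so \(|C|\ge2\), and (F1) gives
\(p\ge2\).  Let \(\lambda_i\) be the largest eigenvalue of \(Q_i\).  Let
\(u_i\in\R^C\) be its positive eigenvector, scaled to have sum one and
extended by zero outside \(Q_i\).

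Some dependency of \(C\) is nonzero on \(Q_i\).  By Lemma~\ref{lem:eigen},
its restriction to \(Q_i\) is an eigenvector with eigenvalue \(s-1\).  Thus
\(\lambda_i\ge s-1\) for every \(i\).  For \(i\ne j\), the inequality of
Lemma~\ref{lem:eigen} applied to \(u_i-u_j\) reads
\[
 \lambda_i\|u_i\|^2+\lambda_j\|u_j\|^2
 \le(s-1)\bigl(\|u_i\|^2+\|u_j\|^2\bigr).
\]
So every \(\lambda_i\) equals \(s-1\).  By (F2), the \(u_i\) form a basis
of the \((s-1)\)-eigenspace.  The dependencies are therefore the vectors
\(\sum_i c_iu_i\) with \(\sum_i c_i=0\).
\end{proof}

\section{Finite nets and the incidence-rank inequality}\label{sec:nets}

A \emph{net of order \(s\)} consists of \(s^2\) points and \(a\ge2\)
partitions of them into \(s\)-sets.  The partitions are called
\emph{classes} and the \(s\)-sets \emph{lines}, and two lines from
different classes are required to share exactly one point.  The lines
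through a point cover \(1+a(s-1)\) points, so the \emph{deficiency}
\(s+1-a\) is nonnegative.  It is zero exactly when every two points lie on
a line.  The net is then an \emph{affine plane}, which is the same thing
as a Steiner system \(S(2,s,s^2)\) \cite{Dembowski}.  A \emph{transversal}
of a net is a set of \(s\) of its points, no two on a common line.  An
affine plane has no transversal.  All nets and planes below have
order~\(s\).

\begin{lemma}[Finding a net]\label{lem:find}
Every component \(C\) of the core of a system has \(R_s(C)\ge0\).  If
\(R_s(C)\le s-1\), then \(C\) contains a net of deficiency at most
\(R_s(C)\).
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:core} and (F2), each \(Q_i\) has at least \(s\) members,
and if it has exactly \(s\), they are pairwise disjoint edges.  Suppose
that \(a\) of the \(Q_i\) have exactly \(s\) members.  Then
\(|C|\ge(s+1)p-a\), so
\[
 R_s(C)=|C|-(s+1)(p-1)\ge s+1-a.
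\]
If \(a\le1\), then \(R_s(C)\ge s\) and there is nothing more to prove.  Let
\(a\ge2\).  An edge in one of these \(a\) families meets all \(s\) disjoint
edges of any other, and so lies in their union.  The families thus
partition the same \(s^2\) points and form a net.  Its deficiency
\(s+1-a\) lies between \(0\) and \(R_s(C)\).
\end{proof}

\begin{lemma}[Nets are spanning]\label{lem:span}
If a connected system \(F\) contains a net, then every other edge of \(F\)
is a transversal of that net.
\end{lemma}

\begin{proof}
Let \(U\) be the point set of the net, and suppose that an edge \(g\) meets
\(U\) but is not contained in it.  Then \(|g\cap U|<s\), so \(g\) misses a
line in every class.  Choose lines \(e,f\) from different classes that
both miss \(g\), and a line \(e'\) in the class of \(e\) that meets \(g\).
Then \(g,e',f,e\) is an induced path in the line graph, a contradiction.
As \(F\) is connected, all its edges lie in \(U\).  By linearity, an edge
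outside the net has no two points on a line of the net.
\end{proof}

\begin{theorem}[Net structure]\label{thm:net}
Every system has nonnegative defect.  A connected row-dependent system of
defect \(d\le s-1\) consists of a net of deficiency at most \(d\) and some
transversals of that net.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:find}, every term on the right of \eqref{eq:core} is
nonnegative, which proves the first statement.  In the second, the core
has a component \(C\), and \(R_s(C)\le d\) by \eqref{eq:core}.  Apply
Lemmas~\ref{lem:find} and~\ref{lem:span}.
\end{proof}

Any set of lines of an affine plane has a complete multipartite line
graph and is therefore a system.  Its defect, also computed in
\cite{RamaniDefect}, can be read off from Lemma~\ref{lem:eigen}.

\begin{lemma}[Subsystems of a plane]\label{lem:plane}
Let \(F\) be a set of lines of an affine plane that contains exactly
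\(s+1-h\ge1\) complete classes, together with \(M\) other lines.  Then
\[
 \nu(F)=s-h,\qquad R_s(F)=h+M.
\]
\end{lemma}

\begin{proof}
The disjointness graph is a disjoint union of cliques, one for each class
represented in \(F\).  A clique has eigenvalue \(s-1\) only if its size is
\(s\), so the indicator vectors of the complete classes form a basis of the
\((s-1)\)-eigenspace.  Lemma~\ref{lem:eigen} gives \(\nu(F)=s-h\).  Hence
\(R_s(F)=s(s+1-h)+M-(s+1)(s-h)=h+M\).
\end{proof}

\begin{theorem}[Incidence-rank inequality]\label{thm:rank}
Every system \(H\) satisfies
\[
 \boxed{(s+1)\rank_{\R}N(H)\ge s|E(H)|,}
\]
with equality exactly when each of its components is an affine plane of
order \(s\).
\end{theorem}

\begin{proof}
The inequality is part of Theorem~\ref{thm:net}.  The defect is additive
over components, so it vanishes exactly when it vanishes on each of them.
A component of defect zero is row dependent by \eqref{eq:defect}.  By
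Theorem~\ref{thm:net} it is an affine plane, since a plane has no
transversal.  Conversely, a plane has defect zero by
Lemma~\ref{lem:plane}.
\end{proof}

\section{Completion and the classification}\label{sec:classification}

\begin{definition}[Completion hypothesis \cite{RamaniDefect}]
Let \(0\le d\le s-1\).  The condition \(\Comp(s,d)\) states that
\(s>(d-1)^2\) and that each net of order \(s\) with deficiency at most
\(d\) is contained in an affine plane of order \(s\).
\end{definition}

\begin{lemma}[Bruck's transversal lemma]\label{lem:bruck}
Let a net of deficiency \(k\) be contained in an affine plane \(\Pi\).  If
\(s>(k-1)^2\), then every transversal of the net is a line of \(\Pi\).
\end{lemma}

\begin{proof}
Call the \(k\) classes of \(\Pi\) outside the net \emph{missing}.  Any two
points of a transversal \(T\) are joined by a line of a missing class.
Suppose that \(T\) is not a line.  Given a line \(\ell\) of a missing class,
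choose \(y\in T\setminus\ell\).  The lines joining \(y\) to the points of
\(T\cap\ell\) lie in distinct missing classes, none of them the class of
\(\ell\).  Hence \(|T\cap\ell|\le k-1\).  Counting the points of \(T\) on
the \(k\) lines of missing classes through one fixed point of \(T\) now
gives \(s-1\le k(k-2)\), that is, \(s\le(k-1)^2\).
\end{proof}

\begin{theorem}[Bounded-defect classification]\label{thm:classification}
Let \(F\) be a nonempty connected system with \(R_s(F)=d\le s-1\), and
assume \(\Comp(s,d)\).  Then exactly one of the following holds.
\begin{enumerate}
\item \emph{Independent rows.}  \(|E(F)|=\rank N(F)=d\).
\item \emph{Subsystem of a plane.}  \(F\) is contained in a unique affine
      plane \(\Pi\) of order \(s\).  For some \(h\) with \(0\le h\le d\),
      it consists of \(s+1-h\) complete classes of \(\Pi\) and exactly
      \(d-h\) lines from the other \(h\) classes.  Here \(h\ge1\) when
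      \(d>0\), while \(F=\Pi\) when \(d=0\).
\end{enumerate}
Conversely, a system of either kind has defect \(d\).
\end{theorem}

\begin{proof}
If \(\nu(F)=0\), then \eqref{eq:defect} gives the first alternative.
Otherwise, by Theorem~\ref{thm:net}, \(F\) consists of a net
\(\mathcal N\) of deficiency \(k\le d\) and some of its transversals.  By
\(\Comp(s,d)\), the net lies in an affine plane \(\Pi\), and
\((k-1)^2\le\max\{1,(d-1)^2\}<s\).  Lemma~\ref{lem:bruck} then gives
\(F\subseteq\Pi\).  Any plane \(\Pi'\) of order \(s\) containing \(F\) has
the same \(s^2\) points, and each of its lines is a line or a transversal
of \(\mathcal N\).  The same lemma gives \(\Pi'\subseteq\Pi\), so
\(\Pi'=\Pi\).

Let \(h\le k\) be the number of classes of \(\Pi\) not wholly contained in
\(F\).  By Lemma~\ref{lem:plane}, \(F\) has exactly \(d-h\) lines in these
classes.  If \(h=0\), then \(F=\Pi\) and \(d=0\).  If \(d=0\), then
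\(h=0\).  This is the second alternative.

Conversely, a system of the first kind has defect \((s+1)d-sd=d\).  In a
system of the second kind, the \(d-h<s\) extra lines complete no further
class.  Lemma~\ref{lem:plane} gives \(R_s(F)=d\) and \(\nu(F)=s-h\ge1\),
so the two alternatives also exclude each other.
\end{proof}

The completion theorems of Bruck \cite{Bruck} and Metsch \cite{Metsch}
embed a net of deficiency \(k\ge1\) in an affine plane when, respectively,
\[
 s>\tfrac12(k-1)^4+(k-1)^3+(k-1)^2+\tfrac32(k-1)
 \qquad\text{or}\qquad
 3s>8k^3-18k^2+8k+4.
\]
Both right-hand sides increase with the integer \(k\ge1\), and each
inequality implies \(s>(k-1)^2\).  Either one, taken at \(k=d\), therefore
yields \(\Comp(s,d)\).\footnote{The coefficient \(\frac32\) in Bruck's bound
is printed as \(\frac34\) in \cite{RamaniDefect}.  That value would admit
\(s=4\) and \(k=2\), where the net of the cyclic Latin square has no
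completion.  The classification theorem itself is unaffected.}
As in \cite{RamaniDefect}, the classification thus applies whenever
\(d=o(s^{1/3})\) and \(s\) is large.

\section{A consequence beyond the completion range}\label{sec:consequence}

The concluding section of \cite{RamaniDefect} asks whether small defect
forces a large net when no completion hypothesis is made, and whether
\(O(R_s)\) deletions then suffice to leave inclusion-maximal nets.  For
row-dependent systems with \(R_s\le s-1\), Theorem~\ref{thm:net} answers
the first question and the following corollary answers the second.  The
corollary is not used in the proofs above.

\begin{corollary}[Few transversals]\label{cor:edit}
A connected row-dependent system \(F\) of defect \(d\le s-1\) has at most
\(3d\) edges outside some inclusion-maximal net contained in \(F\).
\end{corollary}

\begin{proof}
Take the core component \(C\) and the net used in the proof of
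Theorem~\ref{thm:net}, and let \(k\) be the deficiency of the net.  The
net spans \(F\), so \(C\) is the whole core.  Call \(Q_i\) \emph{large} if
\(|Q_i|>s\), and let \(b\) be the number of large \(Q_i\).  By
\eqref{eq:core} and Lemma~\ref{lem:core},
\begin{equation}\label{eq:large}
 d-k=t+\sum_{Q_i\text{ large}}(|Q_i|-s-1).
\end{equation}
So \(F\) has \(d-k+b(s+1)\) edges outside the net.  Enlarging the net to a
maximal one can only lower this number, and it suffices to treat
\(b\ge1\).  In that case the net has a transversal, so \(k\ge1\).

Let \(Q_i\) be large, and give its edges the positive weights \(w=su_i\),
which sum to \(s\).  If \(Q_j\) is a class of the net, then \(u_i-u_j\) is a
dependency and \(u_j\) equals \(1/s\) on \(Q_j\).  Hence the weights through
each point sum to one.  The set \(B\) of edges of \(Q_i\) with weight less
than one is nonempty, because \(|Q_i|>s\).  An edge of weight one meets no
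other edge of \(Q_i\), so every point of \(V(B)\) lies on at least two
edges of \(B\).  This gives \(|B|\ge s+1\) by linearity, and
\(s\,w(B)=|V(B)|\le s|B|/2\) by double counting.  Therefore
\[
 |Q_i|-s=|B|-w(B)\ge\frac{|B|}2\ge\frac{s+1}2.
\]
Now \eqref{eq:large} gives \(b(s-1)/2\le d-k\le s-2\).  Thus \(b=1\) and
\(s+1\le2(d-k)+2\le2d\), so at most \(3d\) edges lie outside the net.
\end{proof}

A component with independent rows has as many edges as its defect.
Consequently, any system \(H\) with \(R_s(H)\le s-1\) becomes a
vertex-disjoint union of inclusion-maximal nets after at most \(3R_s(H)\)
edges are deleted.

\section{Concluding remarks}\label{sec:conclusion}

The cograph hypothesis enters the proof twice.  It disconnects the
disjointness graph of a core component in Lemma~\ref{lem:core}, and it
forbids one explicit path in Lemma~\ref{lem:span}.  The completion
hypothesis is applied to a single net, and only after the structure of the
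system has been determined.

In the completion range, at most \(d\) edges lie outside the net.  The
proof of Corollary~\ref{cor:edit} gives the same bound whenever no
\(Q_i\) is large.  It is left open whether a large \(Q_i\) can occur at
all when \(d\le s-1\).

\end{document}
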